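\documentclass{amsart}

\title[The class equation in positive characteristic]{The class equation for semisimple Hopf algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{counter}{}[section]
\theoremstyle{definition}
\newtheorem{definition}[counter]{Definition}
\theoremstyle{plain}
\newtheorem{lemma}[counter]{Lemma}
\newtheorem{theorem}[counter]{Theorem}
\newtheorem{corollary}[counter]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[counter]{Remark}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\TF}{\mathsf{T}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\unitobj}{\mathbf{1}}

\begin{document}

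\begin{abstract}
Let $H$ be a semisimple Hopf algebra with involutive antipode over an algebraically closed field of characteristic $p>0$. If $p$ divides $\dim H$, then the fusion category of $H$-modules is degenerate, and it is not known whether it lifts to characteristic zero. We prove that a class equation holds nevertheless, as an equality of integers: the dimension of each direct summand of the adjoint algebra in the monoidal center is given by an explicit formula in the Grothendieck ring of $H$. We also extend Dickson's theorem from finite groups to Hopf algebras: the $p$-part of $\dim H$ divides the dimension of every projective $H^*$-module. The class equation rests on a $p$-adic reciprocity law between the character algebras of an arbitrary finite-dimensional Hopf algebra and of its dual.

As an application, we show for odd $p$ that every semisimple Hopf algebra of dimension $p^a$ is dual to a group algebra, with no assumption on the antipode. We also prove Kaplansky's fifth conjecture when $p\nmid 2\dim H$ and $-1$ is a power of $p$ modulo the order of $S^2$, and we show that the category of $H$-modules lifts modulo $p^2$ whenever $S^2=\id$.
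\end{abstract}

\maketitle

\section{Introduction}

The character theory of a fusion category is governed by its monoidal center. Let $\mathcal{C}$ be a pivotal fusion category over an algebraically closed field $k$, and let $R$ be a right adjoint of the forgetful functor $\mathcal{Z}(\mathcal{C})\to\mathcal{C}$. Shimizu \cite{Sh} constructed an isomorphism of algebras
\begin{equation}\label{eq:intro-Sh}
  \Gr_k(\mathcal{C})\cong\End_{\mathcal{Z}(\mathcal{C})}(R(\unitobj))
\end{equation}
in every characteristic. He showed that this algebra is semisimple precisely when $\mathcal{C}$ is non-degenerate, that is, when its global dimension is non-zero in $k$. In the non-degenerate case he regarded the direct summands of $R(\unitobj)$ as conjugacy classes and used them to build a character table. The aim of this paper is to count the elements of these conjugacy classes in the degenerate case, for categories that come from Hopf algebras.

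To see what is at stake, let $k$ have characteristic $p>0$ and let $W$ be its ring of Witt vectors. The algebra $H=k^G$ of functions on a finite group $G$ is always semisimple, and $H\mbox{-}\mathsf{mod}$ is degenerate when $p$ divides $|G|$. Here \eqref{eq:intro-Sh} is the group algebra $kG$, and the summands of $R(\unitobj)$ are the projective $kG$-modules. Their dimensions are computed by taking traces in $WG$, so that one makes essential use of a lift of $H$ to characteristic zero. A semisimple Hopf algebra is known to lift if it is also cosemisimple \cite{EG}, and a fusion category is known to lift if it is non-degenerate \cite{ENO,Et}. No general lifting theorem is available in the degenerate case, and a trace taken in $k$ determines a dimension only modulo $p$.

Our results show that exact formulas hold all the same. Let $H$ be a semisimple Hopf algebra of dimension $n$ over $k$ with $S^2=\id$. By \eqref{eq:intro-Sh}, a direct summand $\mathfrak{C}$ of $R(\unitobj)$ is the image of an idempotent $e\in\Gr_k(H)$. Lift $e$ to an idempotent $\tilde e\in\Gr_W(H)$, and let $\tau(\tilde e)\in W$ be the coefficient of the trivial module in $\tilde e$. Our first main result is the \emph{class equation}
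\begin{equation}\label{eq:intro-class}
  \dim_k\mathfrak{C}=n\cdot\tau(\tilde e)
\end{equation}
(Theorem~\ref{thm:class}). Thus the right-hand side, a priori only an element of $W$, is a non-negative integer. The dimensions of these projective objects of the center, among them the projective cover of the unit object, therefore depend only on the fusion rules. For $p\nmid n$, equation \eqref{eq:intro-class} amounts to the class equation of Kac and Zhu \cite{Kac,Zhu,Lo98} for the lift of $H$. Our second main result is that
\begin{equation}\label{eq:intro-Dickson}
  \text{$p^a$ divides $n$}\quad\Longrightarrow\quad
  \text{$p^a$ divides $\dim_k P$ for every projective $H^*$-module $P$}
\end{equation}
(Theorem~\ref{thm:Dickson}). For $H=k^G$ this is Dickson's theorem \cite{Di}, whose usual proof restricts $P$ to a Sylow subgroup. No Sylow theory is known for Hopf algebras. The closest earlier result is due to Lorenz \cite{Lo97}, and gives divisibility by the first power of $p$.

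The tool that replaces a lift of $H$ is a \emph{reciprocity law}, valid for every finite-dimensional Hopf algebra $H$ over $k$. Let $\tilde e=\sum_V e_V[V]\in\Gr_W(H)$ and $\tilde f=\sum_U f_U[U]\in\Gr_W(H^*)$ be idempotents. Their characters are idempotents $e\in H^*$ and $f\in H$, and we prove that
\begin{equation}\label{eq:intro-rec}
  \sum_V e_V\dim_k(fV)=\sum_U f_U\dim_k(eU)
\end{equation}
holds in $W$ (Theorem~\ref{thm:rec}). Modulo $p$, both sides are equal to $\langle e,f\rangle$. To compare them modulo $p^r$, we lift the action of the canonical element of $H\otimes H^*$ to $W$ in an arbitrary way, and view the lifted matrices as the weights of a vertex model on a torus of size $p^r\times p^r$. The lifts satisfy no equations. Even so, the row and the column transfer matrices are idempotent modulo $p$, and this suffices.

We give three applications.
\begin{enumerate}
\item If $p$ is odd, then every semisimple Hopf algebra of dimension $p^a$ over $k$ is dual to a group algebra (Theorem~\ref{thm:p-power}). Masuoka \cite{Ma} proved this for connected Hopf algebras. We show that connectedness is automatic.
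\item Kaplansky's fifth conjecture \cite{Ka} predicts that $S^2=\id$ for every semisimple Hopf algebra. It is known in characteristic zero \cite{LR1,LR2}, for cosemisimple Hopf algebras, and for $p>n^{\varphi(n)/2}$ (see \cite{So,EG}). We prove it, with no bound on $p$, when $p\nmid 2n$ and $-1$ is a power of $p$ modulo the order of $S^2$ (Theorem~\ref{thm:antipode}). This includes the case $S^4=\id$, which was known for $p>n$ (see the proof of \cite[Theorem 4.2]{EG}).
\item If $H$ is semisimple and $S^2=\id$, then the fusion category $H\mbox{-}\mathsf{mod}$ lifts to $W/p^2$, whether or not it is degenerate (Theorem~\ref{thm:lift}).
\end{enumerate}

We fall short of the natural goals in three respects. We do not prove Kaplansky's conjecture in general, so the hypothesis $S^2=\id$ in \eqref{eq:intro-class} and \eqref{eq:intro-Dickson} remains a hypothesis. The class equation does not separate characters of the Grothendieck ring that lie in the same $p$-block. Finally, we do not obtain a lift to characteristic zero.

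Several ingredients are classical. The $p$-th power map on trace forms goes back to Brauer and was developed by K\"ulshammer \cite{Ku}. Lemma~\ref{lem:cong} uses the Brauer quotient of a permutation module \cite{Bro}. The cyclic action on invariant tensors in Lemma~\ref{lem:odd} is the one that Kashina, Sommerh\"auser and Zhu \cite{KSZ} use to study indicators. Computing a partition function by rows and by columns is a standard device of statistical mechanics \cite{Ba}.

\subsection*{Organization of this paper}

Section~\ref{sec:prelim} fixes notation and recalls the facts on integrals that we need. In Section~\ref{sec:Brauer}, we show that the character map has a retraction which is a map of algebras, and that the idempotents in its kernel are negligible in a $p$-adic sense. Section~\ref{sec:rec} contains the reciprocity law. In Section~\ref{sec:class}, we apply these results to the integral of $H$ and obtain \eqref{eq:intro-class} and \eqref{eq:intro-Dickson}. The three applications are given in Section~\ref{sec:appl}.

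\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $W$ is its ring of Witt vectors. Thus $W$ is a complete discrete valuation ring of characteristic zero with $W/pW=k$. Algebras and modules over $k$ are finite-dimensional, modules are left modules, and $\dim$ always denotes the $k$-dimension, regarded as an integer.

We let $H$ be a Hopf algebra of dimension $n$ over $k$, with comultiplication $\Delta$, counit $\varepsilon$ and antipode $S$. We set $K=H^*$ and identify $K^*$ with $H$. We write $\Delta(h)=h_{(1)}\otimes h_{(2)}$, and denote by $\Delta^{(m)}:H\to H^{\otimes m}$ the iterated comultiplication. We call $H$ \emph{involutory} if $S^2=\id$. See \cite{Mo} for the basic theory.

\subsection{Trace forms and Grothendieck rings}

For an algebra $A$, let
\[
  \TF(A)=\{b\in A^*\mid \text{$b(xy)=b(yx)$ for all $x,y\in A$}\}
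\]
be the space of \emph{trace forms}. It contains the character $\chi_M$ of each $A$-module $M$, and the characters of the simple modules are linearly independent. The space $\TF(H)$ is a subalgebra of $K$, and $\TF(K)$ is a subalgebra of $H$. If $f\in\TF(K)$, then $\Delta^{(m)}(f)$ is invariant under cyclic permutations of the tensor factors.

Let $\Gr(H)$ be the Grothendieck ring of $H\mbox{-}\mathsf{mod}$. We set $\Gr_k(H)=k\otimes\Gr(H)$ and $\Gr_W(H)=W\otimes\Gr(H)$. Taking characters, we regard
\[
  \Gr_k(H)\subset\TF(H)\subset K
  \quad\text{and}\quad
  \Gr_k(K)\subset\TF(K)\subset H
\]
as subalgebras. Since $W$ is complete, each idempotent of $\Gr_k(H)$ lifts to an idempotent of $\Gr_W(H)$. The dimension extends to an algebra map $\dim:\Gr_W(H)\to W$. Since $V\otimes H$ is a free module for every $V$, we have
\begin{equation}\label{eq:regular}
  x\cdot[H]=\dim(x)\,[H]\qquad(x\in\Gr_W(H)).
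\end{equation}

If $f\in H$ is an idempotent, then $V\mapsto fV$ is an exact functor. Hence there is a $W$-linear map
\[
  \rk_f:\Gr_W(H)\to W,\qquad [V]\mapsto\dim(fV).
\]
Likewise, an idempotent $e\in K$ defines $\rk_e:\Gr_W(K)\to W$.

\subsection{Integrals}\label{subsec:int}

Suppose that $H$ is semisimple. Then there is a unique $\Lambda\in H$ such that
\[
  h\Lambda=\varepsilon(h)\Lambda=\Lambda h\quad(h\in H)
  \qquad\text{and}\qquad\varepsilon(\Lambda)=1.
\]
The bilinear form $(x,y)\mapsto\Lambda(xy)$ on $K$ is non-degenerate. By the Nichols--Zoeller theorem \cite{NZ}, a Hopf subalgebra of $H$ is semisimple and its dimension divides $n$. Hence the order of a grouplike element of $H$ divides $n$ and is prime to $p$.

For a grouplike element $\beta\in H$ and $y\in K$, set $y\leftharpoonup\beta=\beta(y_{(1)})y_{(2)}$. This operation is an algebra automorphism of $K$ which commutes with $S^2$. Let $\alpha\in H$ be the distinguished grouplike element, so that $\alpha=1$ if and only if $K$ is unimodular. We use two formulas of Radford. First, by \cite[Theorem 3]{Ra94},
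\begin{equation}\label{eq:Nakayama}
  \Lambda(xy)=\Lambda(\eta(y)x)\quad(x,y\in K),
  \qquad\text{where }\eta(y)=S^2(y\leftharpoonup\alpha).
\end{equation}
Second, since $H$ is unimodular, $S^4$ is conjugation by $\alpha^{\pm1}$ on $H$ \cite{Ra76}.

The following lemma is well known. We include the proof for convenience.

\begin{lemma}\label{lem:cocomm}
If $H$ is semisimple and involutory, then $\Lambda\in\TF(K)$. In particular, $K$ is a symmetric algebra.
\end{lemma}
\begin{proof}
Let $V$ and $V'$ be simple $H$-modules, and let $\phi\in\Hom_k(V,V')$. The map $\Lambda_{(1)}\phi S(\Lambda_{(2)})$ is $H$-linear. It is zero if $V\not\cong V'$. If $V=V'$, it is a scalar, and it has the same trace as $\phi$ because $S(h_{(2)})h_{(1)}=\varepsilon(h)1$. Hence $\dim V\neq0$ in $k$, and the scalar is $\Tr(\phi)/\dim V$. The same computation in $H^{\mathrm{cop}}$ gives the same value for $\Lambda_{(2)}\phi S(\Lambda_{(1)})$. Since $H$ is semisimple, it follows that $\Lambda_{(1)}\otimes S(\Lambda_{(2)})=\Lambda_{(2)}\otimes S(\Lambda_{(1)})$.
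\end{proof}

\subsection{Conjugacy classes}\label{subsec:classes}

Suppose that $H$ is semisimple and involutory. Then $\mathcal{C}=H\mbox{-}\mathsf{mod}$ is a pivotal fusion category whose global dimension is the image of $n$ in $k$. We recall from \cite[Theorem 3.8, \S3.7 and Example 4.4]{Sh} that $\mathcal{Z}(\mathcal{C})$ is the category of Yetter--Drinfeld modules, that $R(\unitobj)$ is $H$ with the adjoint action and the regular coaction, and that \eqref{eq:intro-Sh} sends $e\in\Gr_k(H)$ to the map $h\mapsto h_{(1)}e(h_{(2)})$.

For an idempotent $e\in\Gr_k(H)$, we denote the image of this map by $\mathfrak{C}_e$. Every direct summand of $R(\unitobj)$ is of this form, and we call the indecomposable ones \emph{conjugacy classes}. The map in question is the transpose of right multiplication by $e$ on $K$. Since $K$ is symmetric,
\begin{equation}\label{eq:class-size}
  \dim\mathfrak{C}_e=\dim(Ke)=\dim(eK).
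\end{equation}

The functor $R$ is right adjoint to an exact functor, so $R(\unitobj)$ is injective. Injective and projective objects coincide in $\mathcal{Z}(\mathcal{C})$, and the center of a pivotal fusion category is unimodular. Hence each $\mathfrak{C}_e$ is projective, and the projective cover of the unit object is one of the conjugacy classes.

\section{The Brauer part of a trace form}\label{sec:Brauer}

\subsection{A retraction of the character map}

Let $A$ be an algebra. For each simple $A$-module $U$, choose a primitive idempotent $e_U\in A$ such that $Ae_U$ is the projective cover of $U$.

\begin{definition}
The \emph{Brauer part} of $b\in\TF(A)$ is
\[
  b^{\Br}=\sum_U b(e_U)\chi_U.
\]
\end{definition}

Every idempotent of $A$ is a sum of conjugates of the $e_U$, and $\chi_{U'}(e_U)=\delta_{U,U'}$. Hence $b^{\Br}$ is the unique linear combination of characters that agrees with $b$ on all idempotents.

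For $b\in\TF(A)$, define a function $Fb$ on $A$ by
\[
  (Fb)(x)=b(x^p)^{1/p}.
\]
Modulo commutators we have $(x+y)^p\equiv x^p+y^p$ and $(xy)^p\equiv(yx)^p$. Therefore $Fb$ is again a trace form.

\begin{lemma}\label{lem:nilpotent}
If $b^{\Br}=0$, then $F^db=0$ for some $d\geq1$.
\end{lemma}
\begin{proof}
For large $d$, the form $F^db$ vanishes on the nilpotent ideal $\Jac(A)$. It is then a trace form on a product of matrix algebras, and so it is a linear combination of characters. Since it vanishes on idempotents, it is zero.
\end{proof}

\begin{theorem}\label{thm:retraction}
The map $\TF(K)\to\Gr_k(K)$, $b\mapsto b^{\Br}$, is a homomorphism of algebras and is the identity on $\Gr_k(K)$.
\end{theorem}
\begin{proof}
Only multiplicativity needs proof. Let $b,c\in\TF(K)$. Every primitive idempotent of $K\otimes K$ is conjugate to some $e_U\otimes e_{U'}$. Hence the trace forms $b\otimes c$ and $b^{\Br}\otimes c^{\Br}$ agree on all idempotents of $K\otimes K$. They agree in particular on $\Delta(x)$ for each idempotent $x\in K$. Thus $bc$ and $b^{\Br}c^{\Br}$ agree on idempotents, and the latter is a linear combination of characters.
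\end{proof}

\subsection{Idempotents with vanishing Brauer part}

Our next lemma compares the ranks of $f$ and $Ff$.

\begin{lemma}\label{lem:cong}
Let $f\in\TF(K)\subset H$ be an idempotent. Then $Ff$ is an idempotent, and for every $H$-module $M$ and every $j\geq1$ we have
\[
  \dim\bigl(f\,M^{\otimes p^j}\bigr)\equiv\dim\bigl((Ff)\,M^{\otimes p^{j-1}}\bigr)\pmod{p^j}.
\]
\end{lemma}
\begin{proof}
The cyclic group $C$ of order $p^j$ acts on $M^{\otimes p^j}$ by rotating the factors. This is a permutation module, and the action of $f$ commutes with $C$. Transitive permutation modules of a $p$-group are indecomposable. So, by the Krull--Schmidt theorem, the direct summand $X=f\,M^{\otimes p^j}$ is also a permutation module.

Let $C_0\subset C$ be the subgroup of order $p$. For a $C_0$-module $Y$, set
\[
  \widehat{Y}=Y^{C_0}\Big/\Bigl(\sum_{g\in C_0}g\Bigr)Y.
\]
If $Y$ has a basis permuted by $C$, then the basis vectors fixed by $C_0$ give a basis of $\widehat{Y}$, and the other basis vectors lie in free $C$-orbits. Hence
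\[
  \dim X\equiv\dim\widehat{X}\pmod{p^j}.
\]

Put $L=M^{\otimes p^{j-1}}$, so that $C_0$ rotates the factors of $L^{\otimes p}=M^{\otimes p^j}$. Let $\{v_a\}$ be a basis of $L$ with dual basis $\{v^a\}$. The vectors $v_a^{\otimes p}$ give a basis of $\widehat{L^{\otimes p}}$, and the functionals $(v^a)^{\otimes p}$ give its dual basis. Let $x_{ab}\in K$ be the matrix coefficient $h\mapsto v^a(hv_b)$. The matrix of $f$ on $\widehat{L^{\otimes p}}$ has the entries
\[
  (v^a)^{\otimes p}\bigl(f\cdot v_b^{\otimes p}\bigr)=f(x_{ab}^p)=\bigl((Ff)(x_{ab})\bigr)^p.
\]
It is therefore obtained from the matrix of $Ff$ on $L$ by applying the Frobenius automorphism of $k$ to each entry. So $Ff$ acts on $L$ as an idempotent of rank $\dim\widehat{X}$. Taking $M=H$ and $j=1$ shows that $Ff$ is an idempotent of $H$.
\end{proof}

\begin{theorem}\label{thm:vanish}
Let $c\in\TF(K)$ be an idempotent with $c^{\Br}=0$. Then $\rk_c(\tilde e)=0$ for every idempotent $\tilde e\in\Gr_W(H)$.
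\end{theorem}
\begin{proof}
By Lemma~\ref{lem:nilpotent}, we have $F^dc=0$ for some $d\geq1$. Applying Lemma~\ref{lem:cong} $d$ times, we see that
\begin{equation}\label{eq:divisible}
  p^{\,j-d+1}\ \text{divides}\ \dim\bigl(c\,M^{\otimes p^j}\bigr)
\end{equation}
for all $j\geq d$ and all $M$.

Write $\tilde e=\sum_Ve_V[V]$, where $V$ runs over the simple $H$-modules. Let $N=p^r$ with $r\geq d$. Since $\tilde e=\tilde e^N$,
\[
  \rk_c(\tilde e)=\sum_{V_1,\dotsc,V_N}e_{V_1}\dotsm e_{V_N}\dim\bigl(c\,(V_1\otimes\dotsb\otimes V_N)\bigr).
\]
As $c$ is a trace form, the summand is unchanged when the word $(V_1,\dotsc,V_N)$ is rotated. Consider an orbit of words of size $p^{r-j}$. For a word in this orbit, $V_1\otimes\dotsb\otimes V_N=M^{\otimes p^j}$ for some $M$. If $j\geq d$, the contribution of the orbit is divisible by $p^{r-j}p^{j-d+1}$ by \eqref{eq:divisible}. If $j<d$, it is divisible by $p^{r-j}$, and $r-j\geq r-d+1$. Hence $\rk_c(\tilde e)\in p^{r-d+1}W$ for all $r\geq d$, and so $\rk_c(\tilde e)=0$.
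\end{proof}

\subsection{The case of group algebras}

Let $K=kG$. Then $\TF(K)$ is the algebra of class functions on $G$, and $(Fb)(g)=b(g^p)^{1/p}$. If $g'$ denotes the $p$-regular part of $g$, then $b^{\Br}(g)=b(g')$. The integral $\Lambda$ is the indicator function of the identity, and $\Lambda^{\Br}$ is the indicator function of the set of $p$-elements. Theorem~\ref{thm:vanish} becomes the familiar fact that the coefficients of an idempotent of $WG$ sum to zero over each $p$-singular conjugacy class.

\section{The reciprocity law}\label{sec:rec}

In this section, $H$ is an arbitrary finite-dimensional Hopf algebra over $k$. We begin with a remark on matrices.

\begin{lemma}\label{lem:matrix}
Let $T$ be a square matrix over $W$ whose reduction $\overline{T}$ modulo $p$ is idempotent. Then $\Tr(T^{p^r})\equiv\operatorname{rank}\overline{T}\pmod{p^r}$ for all $r\geq0$.
\end{lemma}
\begin{proof}
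Since $W$ is complete, the idempotent $\overline{T}$ lifts to an idempotent in the commutative algebra $W[T]$. So $T$ is conjugate to a block sum $(1+pY_1)\oplus pY_0$, where the size of $Y_1$ is the rank of $\overline{T}$. Now $(1+pY_1)^{p^r}\equiv1$ and $(pY_0)^{p^r}\equiv0$ modulo $p^r$.
\end{proof}

\begin{theorem}\label{thm:rec}
Let $\tilde e\in\Gr_W(H)$ and $\tilde f\in\Gr_W(K)$ be idempotents, and let $e\in K$ and $f\in H$ be their reductions modulo $p$. Then
\[
  \rk_f(\tilde e)=\rk_e(\tilde f)\quad\text{in $W$}.
\]
\end{theorem}
\begin{proof}
Write $\tilde e=\sum_Ve_V[V]$ and $\tilde f=\sum_Uf_U[U]$, where $V$ runs over the simple $H$-modules and $U$ over the simple $K$-modules. Let $w=\sum_ih_i\otimes h^i\in H\otimes K$ be the canonical element, where $\{h_i\}$ and $\{h^i\}$ are dual bases. It satisfies
\begin{equation}\label{eq:canonical}
  (\Delta\otimes\id)(w)=w_{13}w_{23}
  \quad\text{and}\quad
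  (\id\otimes\Delta)(w)=w_{12}w_{13}.
\end{equation}
Choose free $W$-modules $\tilde V$ and $\tilde U$ lifting the vector spaces $V$ and $U$. For each pair $(V,U)$, choose any
\[
  L_{V,U}\in\End_W(\tilde V\otimes_W\tilde U)
\]
whose reduction modulo $p$ is the action of $w$ on $V\otimes U$.

Let $N=p^r$, and let $\mathbf{V}=(V_1,\dotsc,V_N)$ and $\mathbf{U}=(U_1,\dotsc,U_N)$ be words of simple modules. On
\[
  \tilde V_1\otimes\dotsb\otimes\tilde V_N\otimes\tilde U_1\otimes\dotsb\otimes\tilde U_N,
\]
let $L_{ij}$ be the operator $L_{V_i,U_j}$ acting on the factors $\tilde V_i$ and $\tilde U_j$. The operators $L_{ij}$ and $L_{i'j'}$ commute whenever $i\neq i'$ and $j\neq j'$. Hence
\begin{equation}\label{eq:two-orders}
  \prod_{j=1}^N\bigl(L_{1j}L_{2j}\dotsm L_{Nj}\bigr)
  =\prod_{i=1}^N\bigl(L_{i1}L_{i2}\dotsm L_{iN}\bigr),
\end{equation}
where both products are taken in increasing order from left to right. Let $Z(\mathbf{V},\mathbf{U})$ be the trace of this operator, and set
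\[
  Z_N=\sum_{\mathbf{V},\mathbf{U}}e_{V_1}\dotsm e_{V_N}\,f_{U_1}\dotsm f_{U_N}\,Z(\mathbf{V},\mathbf{U})\in W.
\]

We first compute $Z_N$ from the left-hand side of \eqref{eq:two-orders}. Fix $\mathbf{V}$. For a simple $K$-module $U$, let
\[
  T_{\mathbf{V},U}=\Tr_{\tilde U}\bigl(L_{V_1,U}\dotsm L_{V_N,U}\bigr)
  \in\End_W(\tilde V_1\otimes\dotsb\otimes\tilde V_N)
\]
be the partial trace over $\tilde U$. The factor $\tilde U_j$ is involved only in the $j$-th bracket, so
\[
  Z(\mathbf{V},\mathbf{U})=\Tr\bigl(T_{\mathbf{V},U_1}\dotsm T_{\mathbf{V},U_N}\bigr).
\]
Setting $T_{\mathbf{V}}=\sum_Uf_UT_{\mathbf{V},U}$, we obtain
\[
  Z_N=\sum_{\mathbf{V}}e_{V_1}\dotsm e_{V_N}\Tr\bigl(T_{\mathbf{V}}^N\bigr).
\]
By the first identity in \eqref{eq:canonical}, the reduction of $T_{\mathbf{V},U}$ is the action of $(\id\otimes\chi_U)(w)=\chi_U\in H$ on the $H$-module $V_1\otimes\dotsb\otimes V_N$. Thus the reduction of $T_{\mathbf{V}}$ is the action of the idempotent $f$. By Lemma~\ref{lem:matrix},
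\[
  Z_N\equiv\sum_{\mathbf{V}}e_{V_1}\dotsm e_{V_N}\dim\bigl(f\,(V_1\otimes\dotsb\otimes V_N)\bigr)
  =\rk_f(\tilde e^N)=\rk_f(\tilde e)\pmod{p^r}.
\]

Now use the right-hand side of \eqref{eq:two-orders} and the second identity in \eqref{eq:canonical}. The same argument, with the roles of $H$ and $K$ exchanged, gives $Z_N\equiv\rk_e(\tilde f)\pmod{p^r}$. Since $r$ is arbitrary, the theorem follows.
\end{proof}

\section{The class equation}\label{sec:class}

Throughout this section, $H$ is semisimple and involutory. We write $n=p^am$ with $p\nmid m$.

\subsection{Dimensions of projective modules}

By Lemma~\ref{lem:cocomm}, the integral $\Lambda$ is a trace form on $K$. Its Brauer part turns out to be the class of the regular module divided by $n$.

\begin{theorem}\label{thm:Dickson}
The element $[K]/n$ lies in $\Gr_W(K)$, and it is an idempotent lifting $\Lambda^{\Br}$. Consequently, $p^a$ divides the dimension of every projective $K$-module.
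\end{theorem}
\begin{proof}
Put $f=\Lambda^{\Br}$. For each $K$-module $U$ we have $\Lambda\chi_U=\dim(U)\Lambda$ in $H$. Theorem~\ref{thm:retraction} then shows that $f$ is an idempotent and that $f\chi_U=\dim(U)f$. Moreover $f(1)=\Lambda(1)=1$, since $1\in K$ is an idempotent. Thus $f\,\Gr_k(K)=kf$ is one-dimensional.

Let $\tilde f\in\Gr_W(K)$ be an idempotent lifting $f$. Then $\dim(\tilde f)$ is an idempotent of $W$ congruent to $1$, so $\dim(\tilde f)=1$. By Nakayama's lemma, $\tilde f\,\Gr_W(K)=W\tilde f$. Comparing dimensions, we get $\tilde fx=\dim(x)\tilde f$ for all $x\in\Gr_W(K)$. Take $x=[K]$ and use \eqref{eq:regular} for $K$:
\[
  n\tilde f=\tilde f\,[K]=\dim(\tilde f)\,[K]=[K].
\]
This proves the first assertion.

Let $P_U=Ke_U$ be the projective cover of a simple module $U$. The multiplicity of $U$ in $K$ is $\dim(e_UK)$, which equals $\dim P_U$ because $K$ is symmetric. Hence $\dim(P_U)/n\in W$, and so $p^a$ divides $\dim P_U$.
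\end{proof}

\begin{corollary}\label{cor:sum}
The dimensions of the simple $K$-modules satisfy $\sum_U\dim U\leq m$.
\end{corollary}
\begin{proof}
We have $p^am=\sum_U\dim(U)\dim(P_U)\geq p^a\sum_U\dim U$.
\end{proof}

\subsection{Sizes of conjugacy classes}

Let $\tau:\Gr_W(H)\to W$ be the linear map that takes the coefficient of the trivial module. Since $\Lambda V$ is the space of invariants of $V$, we have $\tau=\rk_\Lambda$.

\begin{theorem}\label{thm:class}
Let $e\in\Gr_k(H)$ be an idempotent, and let $\tilde e\in\Gr_W(H)$ be any idempotent lifting it. Then
\[
  \dim\mathfrak{C}_e=n\cdot\tau(\tilde e).
\]
\end{theorem}
\begin{proof}
Put $f=\Lambda^{\Br}$. Since $\varepsilon(f)=f(1)=1$, we have $f\Lambda=\Lambda=\Lambda f$. Hence $c=f-\Lambda$ is an idempotent of $\TF(K)$ orthogonal to $\Lambda$, and $\rk_f=\rk_\Lambda+\rk_c$. Also $c^{\Br}=0$. Therefore
\begin{align*}
  \tau(\tilde e)=\rk_\Lambda(\tilde e)
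  &=\rk_f(\tilde e) &&\text{(by Theorem~\ref{thm:vanish})}\\
  &=\rk_e\bigl([K]/n\bigr) &&\text{(by Theorems~\ref{thm:rec} and~\ref{thm:Dickson})}\\
  &=\dim(eK)/n.
\end{align*}
The claim now follows from \eqref{eq:class-size}.
\end{proof}

To put this in the traditional form, let $\Omega$ be an algebraic closure of the field of fractions of $W$. The algebra $\Omega\otimes\Gr(H)$ is semisimple, and $\tau$ is a non-degenerate trace form on it. Thus
\[
  \tau=\sum_E\frac{\chi_E}{f_E},
\]
where $E$ runs over its simple modules and the $f_E$ are the \emph{formal codegrees} \cite{Os}. Each block idempotent of $\Gr_k(H)$ lifts uniquely to a central idempotent of $\Gr_W(H)$. The set of those $E$ on which the lift acts as the identity is called a \emph{$p$-block}.

\begin{corollary}\label{cor:block}
For each $p$-block $B$ of $\Gr(H)$, the number
\[
  \sum_{E\in B}\frac{n\dim E}{f_E}
\]
is a positive integer divisible by $p^a$. These integers add up to $n$.
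\end{corollary}
\begin{proof}
Let $e$ be the block idempotent of $B$. The displayed number is $n\tau(\tilde e)=\dim\mathfrak{C}_e$. It is divisible by $p^a$ because $\tau(\tilde e)\in W$. Finally, $R(\unitobj)$ has dimension $n$ and is the direct sum of these objects $\mathfrak{C}_e$.
\end{proof}

\begin{remark}
In \cite[Definition 6.7]{Sh}, the size of a conjugacy class is its pivotal dimension, which is an element of $k$. If $p$ divides $n$, then Theorem~\ref{thm:class} shows that the pivotal dimension of every summand of $R(\unitobj)$ is zero. So in the degenerate case the size carries information only as an integer.
\end{remark}

\subsection{The case of group algebras}

For $H=k^G$, we have $\Gr_W(H)=WG$. Theorem~\ref{thm:Dickson} is then Dickson's theorem, and Theorem~\ref{thm:class} says that the coefficient of the identity in an idempotent $\tilde e\in WG$ is $\dim(e\,kG)/|G|$. For $H=kG$ with $p\nmid|G|$, the algebra $\Gr_k(H)$ consists of the class functions on $G$. Theorem~\ref{thm:class} then says that the conjugacy class of $g$ has $|G|/|C_G(g)|$ elements.

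\section{Applications to semisimple Hopf algebras}\label{sec:appl}

In this section $H$ is semisimple, but is not assumed to be involutory unless we say so.

\subsection{The square of the antipode}

We first note that certain twisted trace forms must vanish at the unit.

\begin{lemma}\label{lem:twisted}
Let $\beta\in H$ be a grouplike element, and let $b\in K^*$ satisfy
\[
  b(xy)=b\bigl(S^{-2}(y\leftharpoonup\beta)\,x\bigr)\qquad(x,y\in K).
\]
If $b(1)\neq0$, then $\beta=1$.
\end{lemma}
\begin{proof}
For every $x\in K$,
\[
  \varepsilon(x)b(1)=b\bigl(S^{-1}(x_{(2)})x_{(1)}\bigr)
  =\beta(x_{(1)})\,b\bigl(S^{-2}(x_{(2)})S^{-1}(x_{(3)})\bigr)=\beta(x)b(1).
  \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:antipode}
Suppose that $p$ is odd, and that $p^j\equiv-1$ modulo the order of $S^2$ for some $j\geq0$.
\begin{enumerate}
\item The Hopf algebra $H^*$ is unimodular, and $S^4=\id$.
\item If $p\nmid n$, then $H$ is cosemisimple and involutory.
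\end{enumerate}
\end{theorem}
\begin{proof}
Let $\alpha$ and $\eta$ be as in \S\ref{subsec:int}, and let $\ell$ be twice the order of $\alpha$. Then $\ell$ is prime to $p$, and $\eta^\ell=\id$ by Radford's formula for $S^4$. Form the crossed product
\[
  A=K\rtimes\langle s\rangle,\qquad s^\ell=1,\qquad s^{-1}ys=\eta(y)\quad(y\in K).
\]
Define $b\in A^*$ by $b(xs)=\Lambda(x)$, and $b(xs^i)=0$ for $i\not\equiv1\pmod\ell$, where $x\in K$. By \eqref{eq:Nakayama} we have $\Lambda\circ\eta=\Lambda$ and
\[
  b(xs\cdot y)=\Lambda\bigl(x\,\eta^{-1}(y)\bigr)=\Lambda(yx)=b(y\cdot xs).
\]
Hence $b\in\TF(A)$. Since $\ell$ is prime to $p$, the element $s$ is a linear combination of idempotents. So
\begin{equation}\label{eq:b-at-s}
  b^{\Br}(s)=b(s)=1.
\end{equation}

(1) By \eqref{eq:b-at-s}, there is an $A$-module $U$ with $\chi_U(s)\neq0$. Put $q=p^j$, and define $b'(x)=\chi_U(xs^q)$ for $x\in K$. Then $b'(1)=\chi_U(s)^q\neq0$, and
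\[
  b'(xy)=\chi_U\bigl(xs^q\eta^q(y)\bigr)=b'\bigl(\eta^q(y)x\bigr).
\]
By hypothesis, $\eta^q(y)=S^{-2}(y\leftharpoonup\alpha^q)$. Lemma~\ref{lem:twisted} gives $\alpha^q=1$. The order of $\alpha$ is prime to $p$, so $\alpha=1$. Hence $K$ is unimodular and $S^4=\id$.

(2) Now $\ell=2$, and $\eta=S^2$ is a Hopf algebra automorphism. Thus $A$ is a Hopf algebra of dimension $2n$ in which $s$ is grouplike. As an algebra, $A^*\cong H\times H$, and $b$ corresponds to $(0,\Lambda)$. Therefore $b$ is an idempotent, and $hb=bh=h(s)b$ for all $h\in A^*$. By \eqref{eq:b-at-s} and Theorem~\ref{thm:retraction}, the element $c=b^{\Br}-b$ is an idempotent of $\TF(A)$ with $c^{\Br}=0$.

Since $p\nmid2n$, the element $\tilde e=[A^*]/2n$ lies in $\Gr_W(A^*)$, and it is an idempotent by \eqref{eq:regular}. Theorem~\ref{thm:vanish}, applied to the Hopf algebra $A^*$, gives
\[
  \dim(cA^*)/2n=\rk_c(\tilde e)=0.
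\]
Hence $c=0$. So $b$ is a linear combination of characters, and it vanishes on the nilpotent ideal $\Jac(K)A$. This means that $\Lambda$ vanishes on $\Jac(K)$. The form $\Lambda(xy)$ is non-degenerate, so $\Jac(K)=0$ and $H$ is cosemisimple. Finally, a semisimple and cosemisimple Hopf algebra over any field is involutory \cite[Theorem 3.1]{EG}.
\end{proof}

The hypothesis on $S^2$ holds whenever $S^4=\id$, for instance when $H$ has no non-trivial grouplike elements.

\subsection{Hopf algebras of dimension $p^a$}

To apply Theorem~\ref{thm:Dickson} without assuming $S^2=\id$, we need one more lemma. In characteristic zero it follows at once from \cite{LR1,LR2}.

\begin{lemma}\label{lem:odd}
If $p$ and $n$ are odd and $S^4=\id$, then $S^2=\id$.
\end{lemma}
\begin{proof}
Let $n_\pm$ be the dimension of the $(\pm1)$-eigenspace of $S^2$, and put $t=n_+-n_-$. This is an odd integer, and we must show that $t=n$.

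Let $N=2^r\geq2$, and let $X$ be the space of invariants of the $H$-module $H^{\otimes N}$. Define an operator $\rho$ on $H^{\otimes N}=H\otimes H^{\otimes(N-1)}$ by
\[
  \rho(v\otimes y)=y\otimes S^2(v).
\]
If $\sum v\otimes y$ is invariant, then $\sum v\otimes hy=\sum S(h)v\otimes y$ for all $h\in H$. Since $S^3=S^{-1}$, we get
\[
  \sum h_{(1)}y\otimes h_{(2)}S^2(v)=\sum y\otimes h_{(2)}S^3(h_{(1)})S^2(v)=\varepsilon(h)\sum y\otimes S^2(v).
\]
So $\rho$ preserves $X$. Clearly $\rho^N=(S^2)^{\otimes N}$.

The map $y\mapsto\Lambda_{(1)}\otimes\Lambda_{(2)}y$ is an isomorphism from $H^{\otimes(N-1)}$ onto $X$. Since $S^2(\Lambda)=\Lambda$, it intertwines $(S^2)^{\otimes(N-1)}$ with $\rho^N$. Hence the $(-1)$-eigenspace $X^-$ of $\rho^N$ on $X$ has dimension $(n^{N-1}-t^{N-1})/2$.

The Hopf algebra $H$ is defined over a finitely generated subfield $k_0\subset k$, and so are $X^-$ and $\rho$. The algebraic closure of $\mathbb{F}_p$ in $k_0$ is a finite field, say with $q_0$ elements. The degree of each irreducible factor of $z^N+1$ over $k_0$ is the order of $q_0$ modulo $2N$. This order is a power of $2$, and it is at least $N/\kappa$, where $\kappa$ is a power of $2$ that depends only on $q_0$. As $\rho^N+1$ kills $X^-$, it follows for large $N$ that $N/\kappa$ divides $\dim X^-$. Thus
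\[
  n^{N-1}\equiv t^{N-1}\pmod{N/\kappa}.
\]
Since $n$ and $t$ are odd, $n^N\equiv t^N\equiv1\pmod N$. Multiplying the displayed congruence by $nt$ gives $t\equiv n\pmod{N/\kappa}$. Letting $r$ grow, we obtain $t=n$.
\end{proof}

\begin{theorem}\label{thm:p-power}
Let $H$ be a semisimple Hopf algebra of dimension $p^a$ over $k$. If $p=2$, assume that $H$ is involutory. Then $H\cong k^G$ for a group $G$ of order $p^a$.
\end{theorem}
\begin{proof}
Suppose first that $p$ is odd. The order of $\alpha$ divides $p^a$ and is prime to $p$. Hence $\alpha=1$ and $S^4=\id$, and Lemma~\ref{lem:odd} shows that $H$ is involutory.

So $H$ is involutory for every $p$. By Corollary~\ref{cor:sum} with $m=1$, the trivial module is the only simple $K$-module. In other words, $H$ is connected. By Masuoka's theorem \cite[Theorem 0.1]{Ma}, a connected semisimple Hopf algebra over $k$ is dual to the group algebra of a $p$-group.
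\end{proof}

\subsection{Lifting modulo $p^2$}

Put $W_2=W/p^2W$. Our last result is a first-order version of the lifting theorem of \cite[Section 9]{ENO}, with no assumption of non-degeneracy. We use the language of quasi-bialgebras \cite{Dr}.

\begin{theorem}\label{thm:lift}
Let $H$ be semisimple and involutory. Then there is a quasi-bialgebra $(\tilde H,\tilde\Delta,\tilde\varepsilon,\Phi)$ over $W_2$ whose underlying algebra is a product of matrix algebras over $W_2$, and whose reduction modulo $p$ is $(H,\Delta,\varepsilon,1)$. The $\tilde H$-modules that are free of finite rank over $W_2$ form a rigid monoidal category lifting $H\mbox{-}\mathsf{mod}$.
\end{theorem}
\begin{proof}
Set $\tilde H=\prod_V\End_{W_2}(\tilde V)$, where $\tilde V$ is a free $W_2$-module lifting the simple module $V$. For each pair $(V,V')$, lift a decomposition of $V\otimes V'$ into simple modules, using the tautological lift when $V$ or $V'$ is trivial. This defines an algebra map $\tilde\Delta:\tilde H\to\tilde H\otimes\tilde H$ which lifts $\Delta$ and satisfies the counit axioms.

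The maps $(\id\otimes\tilde\Delta)\tilde\Delta$ and $(\tilde\Delta\otimes\id)\tilde\Delta$ differ by $p$ times a derivation from $H$ to $H^{\otimes3}$. This derivation is inner, because $H$ is separable. So there is $\phi\in H^{\otimes3}$ such that conjugation by $1+p\phi$ carries the second map to the first. The derivation is killed by applying $\varepsilon$ to any tensor factor, and we may choose $\phi$ with the same property. Put
\[
  \partial\phi=1\otimes\phi-(\Delta\otimes\id\otimes\id)\phi+(\id\otimes\Delta\otimes\id)\phi-(\id\otimes\id\otimes\Delta)\phi+\phi\otimes1.
\]
The two sides of the pentagon equation for $1+p\phi$ have ratio $1+p\,\partial\phi$. They intertwine the same pair of algebra maps $\tilde H\to\tilde H^{\otimes4}$. Hence $\partial\phi$ commutes with $\Delta^{(4)}(H)$.

For $x\in H^{\otimes i}$, define
\[
  \pi(x)=\Delta^{(i)}(\Lambda_{(1)})\,x\,\Delta^{(i)}(S(\Lambda_{(2)})).
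\]
Then $\pi$ is a projection onto the centralizer of $\Delta^{(i)}(H)$. It commutes with applying $\Delta$ or $\varepsilon$ to any tensor factor, and $\pi(x\otimes1)=\pi(x)\otimes1$ by the antipode axiom. By Lemma~\ref{lem:cocomm}, $\Delta^{(4)}(\Lambda)$ is cyclically invariant. Since $S=S^{-1}$, we also have
\begin{align*}
  \pi(1\otimes x)
  &=\Lambda_{(1)}S(\Lambda_{(4)})\otimes\Delta^{(i)}(\Lambda_{(2)})\,x\,\Delta^{(i)}(S(\Lambda_{(3)}))\\
  &=\Lambda_{(2)}S(\Lambda_{(1)})\otimes\Delta^{(i)}(\Lambda_{(3)})\,x\,\Delta^{(i)}(S(\Lambda_{(4)}))
  =1\otimes\pi(x).
\end{align*}
Therefore $\partial(\pi\phi)=\pi(\partial\phi)=\partial\phi$.

Set $\Phi=1+p(\phi-\pi\phi)$. Since $\pi\phi$ commutes with $\Delta^{(3)}(H)$, conjugation by $\Phi$ still carries $(\tilde\Delta\otimes\id)\tilde\Delta$ to $(\id\otimes\tilde\Delta)\tilde\Delta$. The element $\Phi$ satisfies the counit axiom, and it satisfies the pentagon equation because $\partial(\phi-\pi\phi)=0$. Thus $\tilde H$ is a quasi-bialgebra.

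It remains to check rigidity. Every $H$-linear map between reductions of $W_2$-free modules lifts, since $\tilde H$ is a product of matrix algebras. Lift the evaluation and the coevaluation of a simple module. Both zigzag composites are then scalars congruent to $1$ modulo $p$. Rescale the evaluation so that one of them is $1$. The other is then an invertible idempotent, so it is $1$ as well.
\end{proof}

\end{document}
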